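# Shortest Paths in Weighted Disk Graphs: Optimal Time for Bounded Radius Ratio, and O(n log² n) in General

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *weighted disk graph* of $n$ disks in the plane has a vertex at each center. Centers $u,v$ are joined by an edge of length $|uv|$ if $|uv|\le r_u+r_v$. Let $\Psi$ be the ratio of the largest radius to the smallest. Throughout, $\log x$ means $\max\{1,\log_2x\}$.

**Theorem 1.** A shortest-path tree from a given source in a weighted disk graph can be computed deterministically in time
$$O\big(n\log n\cdot\log\min\{\Psi,n\}\big).$$

| Radii | Best previous bound | This paper |
|---|---|---|
| equal | $O(n\log^2n/\log\log n)$, Brewer–Wang [5] | $O(n\log n)$ |
| ratio $\Psi$ | $O(n\log^2n\log\Psi)$, An–Oh–Xue [2] | $O(n\log n\log\Psi)$ |
| arbitrary | $O(n\log^4n)$, An–Oh–Xue [2] | $O(n\log^2n)$ |

For unit disks, Cabello and Jejčič [8] gave an $O(n^{1+\varepsilon})$ algorithm and an $\Omega(n\log n)$ lower bound in the algebraic decision tree model. Wang and Xue [20] reached $O(n\log^2n)$. Brewer and Wang [5] also showed that $O(n\log n)$ *comparisons* suffice, without obtaining that running time. Theorem 1 matches the lower bound for unit disks and for every constant radius ratio. Optimal algorithms were previously known for the unweighted problem [4, 6, 8].

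For arbitrary radii, [2] improved the $O(n\log^6n)$ bound of [16] and is listed as the current best in [7]. An expected bound of $O(n\log^3n\log\log n)$ was announced in [19], whose author has since reported an error in the underlying data structure. Our bound is smaller than that one too. It remains a factor $\log n$ above the lower bound, and we do not close this gap. The constants in our algorithms are large.

### Two offline problems

We are given *sites* $a_1,\dots,a_N$ strictly below the $x$-axis, with real weights $w_a$. Put $f_a(p)=w_a+|ap|$. A site of $P$ minimizing $f_a(p)$ is *nearest* to $p$ in $P$. All queries are given in advance, and all query points lie strictly above the axis.

* **Prefix.** For each query $(q,t)$, find a nearest site to $q$ among $a_1,\dots,a_t$.
* **First.** Say that $a$ *hits* $(q,z)$ if $f_a(q)\le z$. For each query $(q,z)$, find the first site that hits it, if any.

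The *size* of an instance is its number of sites plus queries.

**Theorem 2.** Prefix and First instances of size $n$ can be solved deterministically in $O(n\log n)$ time.

Prefix is the bottleneck in [5, 20], where the best bound is $O(n\log^2n/\log\log n)$. The following reduction is due to [20] for unit disks and to [2] in general.

**Corollary 3.** Let $U,V$ be vertex sets strictly separated by a given line, with $m=|U|+|V|$ and labels $D(\cdot)$. In $O(m\log m)$ time we can perform Relax$(U,V)$, which replaces each $D(v)$, $v\in V$, by the minimum of $D(v)$ and all $D(u)+|uv|$ over neighbors $u\in U$ of $v$.

*Proof.* Ignore vertices of $U$ with infinite labels, and sort the rest by $D(u)+r_u$. First, with weights $-r_u$ and queries $(v,r_v)$, finds the first neighbor $u$ of each $v$. Prefix, in the reverse order, then finds $u'$ minimizing $D(u')+|u'v|$ among $u$ and its successors. This $u'$ is a neighbor of $v$, because
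$$D(u')+|u'v|\le D(u)+|uv|\le D(u)+r_u+r_v\le D(u')+r_{u'}+r_v.\qquad∎$$

### Approach

We search for the point where the segment from the answer to the query crosses the axis. The main new observation is that one segment per interval of the axis is enough to steer this search (Section 2). These segments can be found without building the Voronoi diagram of each prefix.

This reduces both problems to instances small enough for precomputed decision trees, in the spirit of [9] (Sections 3–5). The search moves from small recent sets to large old ones, as in Iacono and Nekrich [15]. Section 6 schedules the Relax calls, building on the lazy updates of [2].

### Model and tools

We use the real RAM with square roots and no floor function, and the following known facts.

* **(T1)** Nearest-site queries among $m$ weighted sites take $O(\log m)$ time after $O(m\log m)$ preprocessing, by Fortune's sweep [13] and point location [18].
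* **(T2)** On the axis, two functions $f_a$ are identical or agree in at most two points. So the lower envelope of $m$ of them has fewer than $2m$ arcs, and two envelopes can be merged in linear time. Arcs meet at *breakpoints*.
* **(T3)** Point location among $m$ hyperplanes in fixed dimension takes $O(\log m)$ time after $m^{O(1)}$ preprocessing [12].
* **(T4)** A family of $k^{O(1)}$ integer polynomials, of bounded degree and with bounded coefficients, in $O(k)$ variables has $2^{O(k\log k)}$ realizable sign vectors. They can be listed in $2^{k^{O(1)}}$ time [3].
* **(T5)** For $n$ distinct points and any constant $c$, one can compute in $O(n\log n)$ time a *semi-separated pair decomposition* [1]. This is a family of pairs of disjoint subsets $(A,B)$, of total size $O(n\log n)$, with $\operatorname{dist}(A,B)\ge c\operatorname{diam}(A)$. Every two points lie on opposite sides of some pair.

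## 2. Spokes and guides

Identify a real $x$ with the point $(x,0)$. Fix a nonempty set $P$ of sites and let $F_P=\min_{a\in P}f_a$. This function is 1-Lipschitz, and for $p$ above the axis,
$$F_P(p)=\min_x\big(F_P(x)+|xp|\big).$$

A minimizer $x$ is a *foot* of $p$. The segment $xp$ is a *spoke* with *top* $p$, and its height is the height of $p$. The feet of $p$ are exactly the points where the axis crosses a segment $ap$ with $a$ nearest to $p$. We store such an $a$ as the spoke's *owner*. By the Lipschitz property, the owner is nearest at every point of the spoke.

**Lemma 4.** Two spokes with different feet can meet only at a common top.

*Proof.* Suppose spokes $xp$ and $x'p'$ with $x\ne x'$ meet at $c\ne p$. Both $x$ and $x'$ are feet of $c$, and $x',c,p$ are not collinear. Hence
$$F_P(x')+|x'p|<F_P(x')+|x'c|+|cp|=F_P(x)+|xp|=F_P(p),$$
a contradiction. The case $c\ne p'$ is symmetric. ∎

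A finite set of *cuts* divides the axis into *gaps* $J=[\alpha,\beta)$, the first and last of which are unbounded. A *cap* over $J$ is a pair of spokes with a common top, one with foot $<\alpha$ and the other with foot $\ge\beta$.

Let $Y=\{y_1<\dots<y_k\}$ be the set of query heights. An *oracle* for $P$ returns a nearest site for any point whose height is in $Y$. We require that each test it makes changes its outcome at only $O(1)$ points of a horizontal line, computable in constant time. All our oracles qualify, since they compare the point with lines and hyperbolic arcs.

**Lemma 5.** Given an oracle with running time $T$, a gap $J$ and $y\in Y$, we can find in $O(T^2)$ time either a spoke of height $y$ with foot in $J$, or a cap over $J$ of height $y$.

*Proof.* We use parametric search [17] on the line at height $y$. Maintain an interval $(l,r)$, initially the whole line, with this invariant: at a finite $l$ the oracle's answer gives a foot $<\alpha$, and at a finite $r$ it gives a foot $\ge\alpha$.

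Simulate the oracle on all points of $(l,r)$ at once. Whenever a test changes its outcome at a point of $(l,r)$, run the oracle at that point and move $l$ or $r$ there, preserving the invariant. After $O(T^2)$ time we have one site $a$ that is nearest throughout $(l,r)$. By continuity it is also nearest at the finite endpoints.

The foot given by $a$ is an increasing affine function of the position of the top. Let $I$ be its range over the closure of $(l,r)$.

* If $I$ meets $J$, we have the required spoke.
* If $I$ lies to the right of $J$, then $l$ is finite, and the two known spokes at $l$ form a cap.
* If $I$ lies to the left of $J$, then $r$ is finite. The oracle's spoke at $r$ either has its foot in $J$ or forms a cap with the spoke of $a$. ∎

Binary search with Lemma 5 takes $O(T^2\log k)$ time. It yields an index $0\le j\le k$, a spoke of height $y_j$ with foot in $J$ (unless $j=0$), and a cap over $J$ of height $y_{j+1}$ (unless $j=k$). Call this spoke the *guide* of $J$. The owners of the guides and of the cap spokes, over all gaps, are the *guards*.

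Let $q$ have its height in $Y$. A guide is *active* if it reaches that height. An active guide is *left* if at that height it passes through $q$ or to its left, and *right* otherwise. We say that **$q$ sees $J$** if:

* $J$ has an active guide;
* the active guides of all earlier gaps are left;
* the active guides of all later gaps are right.

**Lemma 6.** Let $x\in J$. Then $q$ sees $J$ in each of the following cases.

(a) $x$ is the largest foot of $q$.

(b) $F_P(x)+|xq|\le z$, and no guard hits $(q,z)$.

*Proof.* If $J$ has no active guide, then its cap is no higher than $q$. Since $x$ lies strictly between the feet of that cap, the segment $xq$ then meets the cap.

(a) By Lemma 4 and the maximality of $x$, the spoke $xq$ is disjoint from every spoke with a larger foot. It can meet a spoke with a smaller foot only at their common top $q$. So if it met the cap over $J$, then $q$ would be the top of the cap, and the right spoke of the cap would give $q$ a larger foot. Thus $J$ has an active guide. The other active guides do not cross $xq$, so they lie on the required sides.

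(b) Suppose $xq$ meets a guide or a cap spoke at a point $c$. Its owner $a$ satisfies
$$f_a(q)\le f_a(c)+|cq|=F_P(c)+|cq|\le F_P(x)+|xq|\le z,$$
contrary to the hypothesis. So $xq$ meets no guide and no cap, and $q$ sees $J$. ∎

Index the gaps in order. For each aligned dyadic run of gaps, store the tallest guide in the run. This takes linear time.

**Lemma 7.** Given $q$ and $O(1)$ runs of at most $L$ consecutive gaps, we can select in $O(\log L)$ time at most two gaps that include every gap of these runs that $q$ sees.

*Proof.* Cover the runs by $O(1)$ disjoint dyadic runs of equal length $O(L)$. Among those whose stored guide is active, keep the last whose guide is left and the first whose guide is right. Halve the kept runs and repeat, until the kept runs are single gaps.

Consider a run containing a gap that $q$ sees. Its stored guide is active. The active guides of earlier runs are left, and those of later runs are right. So this run is kept, on whichever side its own guide lies. ∎

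## 3. Tiny instances

The next lemma uses Fredman's weighted search [14], as developed by Chan and Zheng [10]. For Prefix, the comparison bound is in [5]. We also need to construct the trees, and to treat First.

**Lemma 8.** After $2^{\kappa^{O(1)}}$ preprocessing time, any Prefix or First instance of size $k\le\kappa$ can be solved in $O(k\log k)$ time.

*Proof.* Fix the *format* of the instance: the numbers of sites and queries, and the integers $t$ for Prefix. There are $2^{O(k\log k)}$ formats. The rest of the input is at most $3k$ reals.

Consider the following baseline algorithm. Build a balanced binary tree on the sites. A Prefix query asks for a nearest site in each of the $O(\log k)$ nodes covering its prefix. A First query descends the tree, going left exactly when a nearest site in the left child hits it.

At each node, answer all nearest-site requests together, by Fortune's sweep followed by a sweep that locates the query points. Resolve degeneracies in these sweeps by symbolic perturbation [21]. A site that is nearest after an infinitesimal perturbation is also nearest before it. Tests for hits use the unperturbed input.

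A sweep makes linearly many tests and operations on ordered lists. So the baseline accesses the real input only through $O(k\log k)$ steps of two kinds:

* evaluating a predicate;
* finding the rank of an object in a sorted list, where each comparison is a predicate.

Each predicate is one of a fixed set of semialgebraic conditions, applied to $O(1)$ input numbers. By (T4), we can list the $2^{O(k\log k)}$ realizable truth assignments to all $k^{O(1)}$ predicates.

Simulate the baseline while tracking the assignments consistent with the outcomes so far. To find a rank, take its median value over these assignments. Two comparisons tell whether the true rank is smaller, equal or larger. Unless it is equal, at least half of the assignments are eliminated, and we repeat. The true assignment always survives, so there are $O(k\log k)$ failed guesses in the whole simulation.

This defines a decision tree of depth $O(k\log k)$, whose leaves store the answers. Build it for every format, and index the formats by a trie. An instance is solved by following one path. ∎

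## 4. Solving Prefix

Let the instance have size $n$, larger than a suitable constant. Set
$$\Delta=2^{\lceil(\log\log n)^3\rceil},\qquad K=\Delta^8,\qquad H=\lceil\log_\Delta n\rceil .$$
Then $H\le\log n\le\Delta$ and $H\log K=O(\log n)$. Sort the query heights.

### 4.1 The tree

Build a $\Delta$-ary tree of height $H$ on the sites in their given order. A node $v$ of height $h$ has a set $S_v$ of $\Delta^h$ consecutive sites, except that the last node of a level may have fewer. Let $P_v$ be the set of all sites preceding $S_v$. Compute the envelopes $F_{S_v}$ on the axis by merging, in $O(n\log\Delta)$ time per level.

For an internal node $v$, sort the breakpoints of its children's envelopes, with multiplicity, and mark every $K$th. Let $U_v$ be the set of points marked at $v$ or at its descendants. Then $|U_v|\le 2H\Delta^h/K$.

Define the cuts $X_v$ from the top down. At the root, $X_v=U_v$. For a child $u$ of $v$, let $X_u$ consist of $U_u$ and every $(2\Delta)$th point of $X_v$. The *gaps of $v$* are those determined by $X_v$. By induction:

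* **(X1)** $X_u\subseteq X_v$, and each gap of $u$ is a union of at most $2\Delta$ gaps of $v$. We store pointers in both directions.
* **(X2)** $|X_v|\le4H\Delta^h/K$. In particular, a leaf has just one gap.

For a gap $J$ of an internal node $v$, let $E(v,J)$ consist of the sites that contribute an arc overlapping the interior of $J$ to the envelope of some child. Keep these sites in their original order. We have $|E(v,J)|\le K+\Delta\le2K$. By continuity:

* **(X3)** For every child $u$ of $v$ and every $x\in J$, some $a\in E(v,J)\cap S_u$ has $f_a(x)=F_{S_u}(x)$.

On one level, these sets have total size $O(n+\Delta\sum_v|X_v|)=O(n)$. Build (T1) on every set $E(v,J)\cap S_u$. All the work so far takes $O(nH\log K)=O(n\log n)$ time.

For every node $u$ with parent $v$, provided $P_u$ and $X_v$ are nonempty, we store the guides **for the site set $P_u$ and the gaps of $v$**. By (X2), this involves $O(H^2\Delta n/K)=O(n/\Delta^5)$ pairs of a node and a gap. Section 4.3 constructs these guides.

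### 4.2 The walk

Given $q$ and $t$, let $u_0,\dots,u_H$ be the path from leaf $t$ to the root, and write $P^h=P_{u_h}$. Thus
$$\{a_1,\dots,a_{t-1}\}=P^0\supseteq P^1\supseteq\dots\supseteq P^H=\emptyset.$$

We compute a set $C_h$ of at most two gaps of each $u_h$. Let $C_0$ contain the only gap of the leaf. By (X1), $C_{h-1}$ gives at most two runs of at most $2\Delta$ gaps of $u_h$. Apply Lemma 7 to these runs, with the guides stored for $u_{h-1}$, to obtain $C_h$. If $P^{h-1}$ is empty, let $C_h$ be empty instead. Otherwise, if $u_h$ has only one gap, keep that gap.

The walk takes $O(H\log\Delta)=O(\log n)$ time.

**Lemma 9.** For $1\le h\le H$, a point $x$ lies in a gap of $C_h$ in each of the following cases.

(a) $x$ is the largest foot of $q$ for $P^0$, and the spoke $xq$ has an owner in $P^{h-1}$.

(b) $F_{P^{h-1}}(x)+|xq|\le z$, and no guard belonging to $P^0$ hits $(q,z)$.

*Proof.* Let $1\le i\le h$, so that $P^{h-1}\subseteq P^{i-1}\subseteq P^0$. In case (a), the feet of $q$ for $P^{i-1}$ are feet for $P^0$ and include $x$, so $x$ is the largest of them. In case (b), $F_{P^{i-1}}(x)+|xq|\le z$.

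By Lemma 6, at every step $i\le h$ that uses guides, $q$ sees the gap containing $x$. By Lemma 7 and induction on $i$, that gap is kept. ∎

Consequently, a nearest site to $q$ among $a_1,\dots,a_t$ occurs in
$$\{a_t\}\ \cup\ \bigcup_{h=1}^{H}\ \bigcup_{J\in C_h}\ \bigcup_{u}\big(E(u_h,J)\cap S_u\big),\tag{1}$$
where $u$ ranges over the children of $u_h$ preceding $u_{h-1}$.

To see this for $t>1$, take $x$ as in (a), with owner $a$. Then $a\in P^{h-1}\setminus P^h$ for some $h$, so $a$ lies in such a child $u$. By Lemma 9 and (X3), the set (1) contains a site $a'$ with
$$f_{a'}(q)\le F_{S_u}(x)+|xq|\le f_a(q).$$

### 4.3 Constructing the guides

The walk, followed by a (T1) query in every set of (1), is an oracle for $\{a_1,\dots,a_t\}$. Its running time is $T=O(\Delta\log n)=O(\Delta^2)$.

Process the nodes in preorder. For a node $u$ with $P_u=\{a_1,\dots,a_t\}$, this oracle uses only guides stored on the path from leaf $t$ to the root. Those nodes precede $u$ in preorder, so the oracle is already available.

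Each gap costs $O(T^2\log n)=O(\Delta^5)$ time. Hence all guides are built in $O(n)$ time. There are $O(n/\Delta^5)$ guards in total.

### 4.4 Answering the queries

Run the walk for every query $(q,t)$. For each $h$ and each $J\in C_h$, send the query to a Prefix instance on $E(u_h,J)$, asking for a nearest site of original index at most $t$. Translating $t$ to the local order takes $O(\log K)$ time. By (1), the best of the answers is correct.

Split the queries of each instance into batches of at most $K$. The resulting instances have size at most $3K$ and total size $O(nH)$. We have proved the following for Prefix.

> **Reduction.** An instance of size $n$ can be solved in $O(n\log n)$ time, plus the time for instances of the same problem with sizes $n_i\le2^{O((\log\log n)^3)}$ and $\sum_i n_i\log n_i=O(n\log n)$.

Apply the Reduction twice. The remaining instances have size at most $\kappa=2^{O((\log\log\log n)^3)}$, and their sizes still satisfy $\sum n_i\log n_i=O(n\log n)$. Since $\kappa^{O(1)}=o(\log n)$, the preprocessing of Lemma 8 takes $o(n)$ time. This proves Theorem 2 for Prefix.

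## 5. Solving First

To apply Lemma 9(b), we need the first guard that hits each query. There are few guards, so we can afford to spend more time per site on this task.

**Lemma 10.** A First instance with $m\le n$ sites and $M\le n$ queries sorted by height can be solved in time
$$O\big(M\log m+m\,2^{O((\log\log m)^2)}\log n\big).$$

*Proof.* Constant $m$ is handled by brute force. Otherwise we use the following *splitting step*. Its subinstances inherit the sorted order of the queries.

**Preprocessing.** Build a balanced binary tree on the sites, with the envelope and the structure (T1) at each node. This gives an $O(\log^2m)$-time oracle for every prefix.

Sort all $O(m\log m)$ breakpoints, with multiplicity, and cut the axis at every $\lceil m^{1/5}\rceil$th. Divide the sites into $O(m^{1/10})$ consecutive *blocks* of size at most $\lceil m^{9/10}\rceil$. For each nonempty union of initial blocks, compute guides for all the gaps. Let $R$ be the set of all resulting guards, so $|R|=O(m^{9/10}\log m)$.

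For a gap $J$, call a node *quiet* if neither it nor any descendant has a breakpoint in the interior of $J$. On $J$, the envelope of a quiet node $u$ is given by a single site $e_J(u)$. The maximal quiet nodes partition the sites, and there are $O(m^{1/5}\log m)$ of them. Let $E(J)$ consist of their sites $e_J(u)$, in order.

This preprocessing takes $O(M+m\log^{O(1)}m\cdot\log n)$ time. The blocks, $R$ and the sets $E(J)$ have total size $O(m\log^2m)$.

**Queries.** Perform each of the following steps for all queries together.

1. Solve First on $R$. Select the block containing the answer, or the last block if there is none. Let $P$ be the union of the earlier blocks.
2. Use Prefix to decide whether a site of $P$ hits the query. With batches of $m$ queries, this takes $O((m+M)\log m)$ time in total.
3. If none does, solve First in the selected block.
4. Otherwise apply Lemma 7 to all the gaps, with the guides for $P$. For each of the at most two selected gaps $J$, solve First on $E(J)$. If the answer is $e_J(u)$, descend from the maximal quiet node $u$, going to the left child $u'$ exactly when $e_J(u')$ hits the query. Return the earliest hitting site among the leaves reached.

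Each descent takes $O(\log m)$ time, by fractional cascading [11] on the breakpoint lists, with an interior point of $J$ as the key.

To verify step 4, let $a^*\in P$ be the true answer, and let $x$ be the point where $a^*q$ crosses the axis. Then $F_P(x)+|xq|\le z$, and no guard in $P$ hits the query. By Lemma 6(b), the gap $J$ containing $x$ is selected.

If a quiet node $u$ contains $a^*$, then $e_J(u)$ hits the query, because $f_{e_J(u)}(x)\le f_{a^*}(x)$. Nodes entirely preceding $a^*$ contain no hitting site. So the call on $E(J)$ identifies the maximal quiet node containing $a^*$, and the descent reaches $a^*$.

**Cost of step 1.** Solve the instance on $R$ by applying the splitting step recursively to all its subinstances, stopping when they have at most $m^\varepsilon$ sites. Here $\varepsilon>0$ is a small constant.

A splitting step on $m'$ sites creates subinstances with at most $(m')^{0.95}$ sites, and sends each query to at most three of them. So this recursion has constant depth. Each query visits $O(1)$ instances, and the total number of sites is $m^{9/10}\log^{O(1)}m$.

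For $q=(\xi,y)$, site $a$ hits $(q,z)$ exactly when $z\ge w_a$ and $|aq|^2\le(z-w_a)^2$. Both conditions are linear in $(\xi,y,z,\xi^2+y^2-z^2)$. Thus (T3) solves the final instances. For small enough $\varepsilon$, their preprocessing takes $O(m)$ time in total. So step 1 costs $O(M\log m+m\log n)$.

**Total cost.** Solve the instances of steps 3 and 4 recursively by the whole algorithm. For large $m$, the time per query satisfies
$$Q(m)\le O(\log m)+\max\{Q(\lceil m^{9/10}\rceil),\,2Q(m^{1/4})\},$$
so $Q(m)=O(\log m)$. The recursion has depth $O(\log\log m)$, and each level multiplies the total number of sites by $O(\log^2m)$. This gives the stated bound. ∎

**Proof of Theorem 2 for First.** Build the structure of Sections 4.1–4.3. Apply Lemma 10 to its $O(n/\Delta^5)$ guards. By the choice of $\Delta$, this takes $O(n\log n)$ time.

For each query, let $t$ be the index of the first guard that hits it, or $t=N$ if there is none. The answer, if it exists, has index at most $t$, and no guard before $a_t$ hits the query. Run the walk for $(q,t)$. Then descend from the root, processing all queries level by level:

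* At a path node $u_h$, solve First on $E(u_h,J)$ for each $J\in C_h$. If the earliest hit found lies in a child preceding $u_{h-1}$, leave the path and move to that child. Otherwise move to $u_{h-1}$.
* At a node $v$ off the path, take the at most two gaps of $v$ that contain the gaps used at its parent, as given by (X1). Solve First on their sets $E(v,J)$, and move to the child containing the earliest hit.

Return the site at the final leaf if it hits the query.

If no site before $a_t$ hits the query, we stay on the path and the output is correct. Otherwise the answer $a^*$ lies in $P^{h-1}\setminus P^h$ for some $h$. No earlier site hits, so we follow the path down to $u_h$.

By Lemma 9(b), the point $x$ where $a^*q$ crosses the axis lies in a gap of $C_h$. By (X3), the corresponding set $E(u_h,J)$ has a hitting site in the child containing $a^*$. No earlier child has one, so we move to the correct child. The gaps used from then on still cover $x$, and the same argument leads down to $a^*$.

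Each query enters at most two instances per level, and each instance receives all its queries at once. Batching as in Section 4.4 proves the Reduction for First. Two applications of it, followed by Lemma 8, complete the proof. ∎

## 6. Shortest paths

Assume the centers are distinct. Among concentric disks we may keep only the largest, since all of them have the same distance from the source.

Let $d(v)$ be the distance from the source $s$, and let $d_G(u,v)$ be graph distance. An edge $(u,v)$ is *tight* if $d(u)+|uv|=d(v)<\infty$.

We run Dijkstra's algorithm with delayed relaxations. It keeps labels $D(v)\ge d(v)$, initially $0$ at $s$ and infinite elsewhere, and records a predecessor whenever a label decreases. One priority queue holds the unsettled vertices with finite labels, keyed by label, together with *events*, which have their own keys.

Each step removes an item of minimum key. A removed vertex becomes *settled* and may create events. A removed event is run and may call Relax.

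The *time* $\tau$ is the minimum key, or $\infty$ if the queue is empty. A state is *sound* if all settled vertices have correct labels and every vertex with $d(v)<\tau$ is settled.

### 6.1 Fans

Let $\gamma=1/1000$. A *fan* consists of vertex sets $A,B$, a point $o$ and a number $\delta>0$ such that:

* $A$ lies within distance $\delta$ of $o$;
* $B$ lies in a cone with apex $o$ and angle $\gamma$;
* $\rho(b):=|ob|\ge1000\delta$ for all $b\in B$.

Its size is $|A|+|B|$. A line separates $A$ from $B$, so Corollary 3 applies to their subsets.

**Lemma 11.** For a fan of size $m$ there is a rule with the following properties, as long as all states are sound. It creates $O(m)$ events, makes Relax calls of total size $O(m)$, and uses $O(m\log m)$ further time. For every tight edge $(u,v)$ between $A$ and $B$, in either direction, settling $u$ creates an event of key at most $d(v)-\delta$, and $D(v)=d(v)$ once that event has run.

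*Proof.* Treat the *large* vertices of $A$, those with $r_a\ge\delta$, and the remaining *small* vertices as two separate fans. In each, use First to discard the vertices with no neighbor on the other side.

Sort $B$ by $\rho$. Partition it greedily into classes $B_1,B_2,\dots$, where $\ell_j$ is the least remaining value of $\rho$ and $B_j$ takes the values in $[\ell_j,(1+\gamma)\ell_j)$.

In the large case, put $A_1=A$ and let the other $A_i$ be empty. In the small case, put $a$ in $A_i$ if $B_i$ is the first class containing a neighbor of $a$. One call to First computes these classes. We claim:

* **(F1)** Edges join $A_i$ to $B_j$ only if $i\le j$.
* **(F2)** If $a\in A_i$, $b\in B_j$ and $i\le j$, then $d_G(a,b)\le\rho(b)+\ell_i/100$.

(F1) is immediate. In the large case $A$ is a clique of diameter at most $2\delta$, so $d_G(a,b)\le\rho(b)+3\delta$. This gives (F2), since $\delta\le\gamma\ell_1$.

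In the small case every $b\in B$ has $r_b\ge\rho(b)-2\delta$. Also, for $b,b'\in B$,
$$|bb'|\le|\rho(b)-\rho(b')|+\gamma\min\{\rho(b),\rho(b')\}\le\max\{\rho(b),\rho(b')\}-2\delta.$$
So $B$ is a clique. Going through a neighbor $b'\in B_i$ of $a$ gives
$$d_G(a,b)\le\delta+\rho(b')+|\rho(b)-\rho(b')|+\gamma\rho(b')\le\rho(b)+5\gamma\ell_i.$$
This proves (F2). All classes are initially *open* as targets of relaxation.

**From $A$ to $B$.** The open classes of $B$ always form an initial segment $B_1,\dots,B_k$. Settling $a\in A_i$ creates an event of key $d(a)+\ell_i/2$. If $i>k$ when the event runs, it does nothing. Otherwise it calls
$$\text{Relax}\Big(\bigcup\{A_{i'}: i'\le k,\ \ell_{i'}\ge\ell_i/2\},\ B_i\cup\dots\cup B_k\Big)$$
and closes $B_i,\dots,B_k$.

Consider this call, at time $\tau=d(a)+\ell_i/2$. Let $(a',b)$ be tight, with $a'\in A_{i'}$, $b\in B_j$ and $i\le j\le k$. By (F2),
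$$d(a')+\rho(b)-\delta\le d(b)\le d(a)+\rho(b)+\ell_i/100.$$
So $d(a')\le d(a)+\ell_i/50<\tau$, and $a'$ is settled.

Since $i'\le j$ and $B_j$ was open, the event of $a'$ has not run earlier. Hence $d(a')+\ell_{i'}/2\ge\tau$, which implies $\ell_{i'}\ge\ell_i/2$. Thus the call includes $a'$ and sets $D(b)=d(b)$.

For any tight edge $(a',b)$ with $a'\in A_{i'}$, the class of $b$ is closed once the event of $a'$ has run. The key of that event is at most $d(a')+\rho(b)/2\le d(b)-\delta$.

Each $B_j$ occurs in at most one call. Each $A_{i'}$ occurs in at most one call with $i\le i'$. Its other calls have distinct values of $i$ with $\ell_{i'}<\ell_i\le2\ell_{i'}$, and there are $O(1)$ such values.

**From $B$ to $A$.** Define
$$g(b)=d(b)+\rho(b),\qquad \mu_i=\min\{g(b):b\in B_j,\ j\ge i\}.$$
The $\mu_i$ are nondecreasing. If $(b,a)$ is tight and $a\in A_i$, then (F2) gives $g(b)-\delta\le d(a)\le\mu_i+\ell_i/100$. Hence
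$$g(b)\le\mu_i+\ell_i/50.\tag{2}$$
By soundness, at time $\tau$,
$$\text{every }b\in B_j\text{ with }j\ge i\text{ and }g(b)<\tau+\ell_i\text{ is settled.}\tag{3}$$
Call $i$ *ripe* if $\mu_i\le\tau+\ell_i/2$.

The open classes of $A$ always form a final segment, starting at some $A_{i_0}$. Settling $b\in B_j$ creates an event of key $g(b)-2\delta$. If $A_j$ is closed when the event runs, it does nothing.

Otherwise, let $i_1$ be the largest index such that $i_0,\dots,i_1$ are all ripe. We have $i_1\ge j$, because $\mu_i\le\tau+2\delta$ for $i\le j$. Let $h\ge i_1$ be the largest index such that $B_h$ contains a vertex with $g\le\mu_{i_1}+\ell_{i_1}/50$. Call
$$\text{Relax}(B_{i_0}\cup\dots\cup B_h,\ A_{i_0}\cup\dots\cup A_{i_1})$$
and close $A_{i_0},\dots,A_{i_1}$.

By (3), ripeness, $\mu_{i_1}$ and $h$ can all be determined from settled vertices. Keep the minimum of $g$ over the settled members of each class in a balanced tree with subtree minima. Each test or search then costs $O(\log m)$, and there are $O(m)$ of them.

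Let $(b',a)$ be tight, with $a\in A_i$ and $i_0\le i\le i_1$. By (F1), (2) and (3), $b'$ is settled. By (2) and the monotonicity of $\mu_i$ and $\ell_i$, its class has index at most $h$. So the call sets $D(a)=d(a)$. Moreover, for any tight edge $(b',a)$, the class of $a$ is closed once the event of $b'$ has run, and that event has key $g(b')-2\delta\le d(a)-\delta$.

It remains to bound the sizes of the calls. The next call, if any, is caused by a vertex in a class beyond $i_1$, so its time is $\tau'\ge\mu_{i_1}-2\delta$. For $i_1<i\le h$,
$$\mu_i\le\mu_{i_1}+\ell_{i_1}/50\le\tau'+\ell_i/2.$$
So that call closes all classes up to $A_h$. Therefore each $B_j$ occurs in at most two calls, and each $A_i$ in at most one. ∎

### 6.2 Proof of Theorem 1

For the analysis, define the *parent* of a reachable vertex $v\ne s$ to be a vertex $u$ of least $d(u)$ such that $(u,v)$ is tight.

**Arbitrary radii.** Apply (T5) with $c=1000$. For each pair $(A,B)$, choose $o\in A$, put $\delta=\min_{b\in B}|ob|/1000$, and split $B$ into $O(1)$ cones. This gives fans of total size $O(n\log n)$ that cover all edges. Run the rule of Lemma 11 for each fan.

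We show by induction that every state is sound. The initial state is sound. A vertex settled from a sound state has $D=\tau\le d$, so its label is correct.

After any step, let $v$ be an unsettled reachable vertex of least $d(v)$, if there is one. Its parent is settled. By Lemma 11, either $D(v)=d(v)$ or an event of key less than $d(v)$ is in the queue. In both cases $\tau\le d(v)$, so the new state is sound.

When the queue is empty, all labels are therefore correct, and the recorded predecessors form a shortest-path tree. Fans of total size $W$ cost $O(W\log n)$ time, including queue operations. The total is $O(n\log^2n)$.

**Radius ratio $\Psi\le n$.** Scale the radii into $[1,\Psi]$. Discard centers farther than $2n\Psi$ from $s$, since they are unreachable. Let $\eta=10^{-4}$.

For each $\delta=2^i\eta/1001$ with $i\ge0$ and $1001\delta\le2\Psi$, take a grid with cells of diameter $\delta$. The relevant cell indices are polynomial in $n$, so binary search locates each center in $O(\log n)$ time.

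For each nonempty cell, let $o$ be its center, $A$ its vertices, and $B$ the vertices $b$ with $1000\delta\le|ob|\le2003\delta$. Split $B$ into cones. Each vertex occurs in $O(1)$ fans per grid, so the total size is $O(n\log\Psi)$. The grid for $\delta$ covers all edges with length in $[1001\delta,2002\delta)$. Thus every edge $uv$ of length at least $\eta$ lies in a fan with $\delta>|uv|/2002$.

For shorter edges we adapt an observation of [20]. Take a grid with cells of diameter $\eta$, and let $N(c)$ be the set of vertices within distance $\eta$ of cell $c$. Each vertex of $N(c)$ is within $2\eta$ of every vertex of $c$, so their disks intersect. When the first vertex $w$ of $N(c)$ is settled, relax all edges from $N(c)$ to $c$, using (T1) with the current finite labels as weights. This costs $O(n\log n)$ in total.

Suppose $v\in c$ has a parent $u$ with $|uv|<\eta$. Then $u\in N(c)$, so this relaxation happens no later than the step that settles $u$. We show that $D(u)=d(u)$ when it happens.

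This is clear if $u=s$. Otherwise let $u'$ be the parent of $u$. If $u'$ were adjacent to $v$, then $(u',v)$ would be tight, contrary to the choice of $u$. So $|u'v|>2$, and hence $|u'u|>1$.

Just before $w$ is settled, the time is $\tau=d(w)$, and $d(u)\le d(v)\le\tau+2\eta$. Thus $d(u')<\tau$, so $u'$ is settled. The event it created for the edge $(u',u)$ has key at most $d(u)-1/2002<\tau$, so that event has already run. Hence $D(u)=d(u)$, and the relaxation sets $D(v)=d(v)$.

The induction proving soundness now applies to all parent edges, long or short. The running time is $O(n\log n\log\Psi)$. Using this algorithm when $\Psi\le n$, and the previous one otherwise, proves Theorem 1. ∎
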